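\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tal}{\theta+\alpha}
\newcommand{\spe}{\operatorname{sp}}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1. }}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A Brjuno--Yoccoz theorem for fibered holomorphic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal arithmetical condition for the stability of an indifferent invariant curve of a smooth fibered holomorphic transformation, over a rotation with any number of frequencies. It is the convergence of an explicit series, of Diophantine type in the Fourier mode and of Brjuno type in the Taylor order. The same series determines the critical H\"older regularity, below which a generic fibered quadratic polynomial is unstable. For one frequency and arbitrary isometric linear parts of degree zero, we show that stability holds for almost every fibered rotation number exactly when the frequency is not super-Liouville.
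\end{abstract}

\section{Introduction}

Fix a rationally independent vector $\alpha\in\Td$, $d\geq1$. A fibered holomorphic dynamics, or \emph{fhd}, is a skew-product
\[
F(\theta,z)=\big(\tal,f_\theta(z)\big)
\]
whose fiber maps $f_\theta$ are holomorphic. Invariant curves take the place of fixed points. An indifferent curve of degree zero has a fibered rotation number $\beta$, similar to the one introduced by M.~Herman \cite{Her} for fibered circle maps. The subject of this work is the following question: for which pairs $(\alpha,\beta)$ is such a curve always stable?

In the non fibered case the answer is classical. After C.~L.~Siegel \cite{Sie}, A.~Brjuno \cite{Brj} proved that a germ is linearizable when its rotation number satisfies the condition that now bears his name. J.-C.~Yoccoz \cite{Yoc} proved that for any other rotation number the quadratic polynomial is not linearizable. Very recently this was extended to all polynomials by D.~Dudko, Y.~Luo and R.~Zhang \cite{DLZ}, and to all rational maps by L.~Geyer \cite{Gey}. For small divisor problems with more frequencies, the determination of the optimal Brjuno-type condition has remained largely open; see the discussion in \cite{CLGMM}.

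Fibered polynomials were studied by O.~Sester \cite{Ses}, and the local theory is due to M.~Ponce \cite{Pon1}. There one finds the equivalence between stability and modulus linearization, and a Siegel theorem for analytic \emph{fhd}'s with a Diophantine pair $(\alpha,\beta)$. For the different problem of persistence of the curve, Ponce obtained the optimal condition in the smooth class \cite{Pon2} and a sufficient Brjuno condition in the analytic class \cite{Pon3}. In another direction, R.~Krikorian, J.~Wang, J.~You and Q.~Zhou \cite{KWYZ} proved a local theorem of reduction to rotations for analytic quasi-periodically forced circle flows. They only ask the base frequency to be \emph{not super-Liouville}.

We answer the question above for \emph{fhd}'s of class $C^\infty$, and in every class $C^r$ except the critical one. We also show that the condition of \cite{KWYZ} is the exact one for smooth \emph{fhd}'s with isometric linear part. The main difficulty is necessity in the first problem. An argument of Cremer type needs individual divisors that are extremely small, and Yoccoz's theorem only concerns divisors $n\cdot\alpha+k\beta$ with a fixed direction $n/k$. We have to add up the effects of infinitely many divisors, in arbitrary directions, each of which may be harmless by itself.

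\section{Definitions}

We write $e(x)=e^{2\pi ix}$, $\lambda=e(\beta)$, $D_R=\{|z|<R\}$, and $\|x\|$ for the distance from $x$ to $\Z$. For $n\in\Z^d$ we put $|n|=\max|n_i|$ and $\langle n\rangle=1+|n|$. The norm of the H\"older space $C^s(\Td,\C)$ is $\|\cdot\|_s$.

After a translation in the fibers, the invariant curve is the zero section and
\begin{equation}\label{form}
f_\theta(z)=A(\theta)\Big(z+\sum_{m\geq1}a_m(\theta)z^{m+1}\Big),\qquad A(\theta)\neq0 .
\end{equation}
We say that $F$ is \emph{of class} $C^r$, $0<r\leq\infty$, if $A\in C^r$ and there is $M$ such that $\sup_mM^{-m}\|a_m\|_s<\infty$ for every finite $s\leq r$. For $r=\infty$ this just means that $F$ is smooth near the curve. The curve is \emph{indifferent of degree zero, with fibered rotation number} $\beta\in\T$, if $A=e(\beta+\varphi)$ for a continuous complex function $\varphi$ with zero mean. The fibered quadratic polynomials are
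\[
P_a(\theta,z)=\big(\tal,\lambda(z+a(\theta)z^2)\big).
\]

Let $f^n_\theta$ be the second coordinate of $F^n$. We call $F$ \emph{stable} if $f^n_\theta(z)\to0$ as $z\to0$, uniformly in $n\geq0$ and $\theta$. We call it \emph{linearizable} if there is a series $h_\theta(w)=w+\sum_{k\geq1}h_k(\theta)w^{k+1}$ with continuous coefficients, uniformly convergent near the curve, such that $f_\theta(h_\theta(w))=h_{\tal}(A(\theta)w)$. When $|A|\equiv1$ this is modulus linearization in the sense of \cite{Pon1}, and it implies stability.

\begin{defi}
For $\tau>0$ put
\[
\Omega_\tau(K)=\sup_{1\leq k\leq K,\ n\in\Z^d}\frac1{\langle n\rangle^\tau\|n\cdot\alpha+k\beta\|},\qquad
B_\tau(\alpha,\beta)=\sum_{i\geq0}\frac{\log\Omega_\tau(2^i)}{2^i}.
\]
The \emph{Brjuno exponent} of the pair is
\[
\tau_*=\tau_*(\alpha,\beta)=\inf\{\tau>0\mid B_\tau(\alpha,\beta)<\infty\}\in[0,\infty].
\]
\end{defi}

Note that $\Omega_\tau\geq2$. The pair is \emph{non resonant} if $n\cdot\alpha+k\beta\notin\Z$ for all $n$ and all $k\geq1$. For a resonant pair $\tau_*=\infty$.

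\section{Statement of the results}

\begin{theo}[Fibered Brjuno--Yoccoz theorem]\label{t1}
The following are equivalent.
\begin{itemize}
\item[$i)$] Every $C^\infty$ \emph{fhd} with $A\equiv\lambda$ is stable.
\item[$ii)$] Every $C^\infty$ \emph{fhd} with $A\equiv\lambda$ has a linearization of class $C^\infty$.
\item[$iii)$] $B_\tau(\alpha,\beta)<\infty$ for some $\tau$.
\end{itemize}
Moreover, all the $C^\infty$ \emph{fhd}'s whose curve is indifferent of degree zero, with fibered rotation number $\beta$, are stable if and only if $\alpha$ is Diophantine and $iii)$ holds. They are then smoothly conjugate to $(\tal,\lambda z)$.
\end{theo}

The number $\tau_*$ is the critical regularity of the problem, and quadratic polynomials suffice to detect it.

\begin{theo}\label{t2}
Let $F$ be a \emph{fhd} of class $C^r$, $0<r\leq\infty$, with $A\equiv\lambda$.
\begin{itemize}
\item[$i)$] If $r>\tau_*$, then $F$ is linearizable. The linearization is of class $C^s$ for all $s<r-\tau_*$, and of class $C^\infty$ if $r=\infty$.
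\item[$ii)$] If $r<\tau_*$, or if $r=\tau_*=\infty$, then $(\tal,f_\theta(z)+\lambda b(\theta)z^2)$ is unstable for a residual set of $b\in C^r(\Td,\C)$. In particular $P_b$ is unstable for generic $b$.
\end{itemize}
\end{theo}

No Diophantine condition on $\alpha$ is needed here. For every $\alpha$, the Borel--Cantelli lemma gives $\tau_*\leq d$ for almost every $\beta$. When $d=1$, Minkowski's theorem on inhomogeneous approximation gives $\tau_*\geq1$ for every $\beta$.

The series $B_\tau$ also measures the size of the linearization domain. Let $R_r(\alpha,\beta)\geq0$ be the supremum of the $R$ such that every $P_a$ with $\|a\|_r\leq1$ has a linearization which is univalent on $D_R$ in each fiber.

\begin{theo}\label{t3}
Given $d$ and $0<\tau_1<r<\tau_2$, there is $C$ such that for all non resonant pairs
\[
C^{-1}B_{\tau_2}(\alpha,\beta)-C\ \leq\ \log\frac1{R_r(\alpha,\beta)}\ \leq\ C\,B_{\tau_1}(\alpha,\beta).
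\]
\end{theo}

When $\alpha$ is Liouville, a linear part with $|A|\equiv1$ is stable but in general cannot be reduced to a constant. For $d=1$, let $q_n$ be the denominators of the convergents of $\alpha$. As in \cite{KWYZ}, we say that $\alpha$ is \emph{not super-Liouville} if there is $p$ such that $\log q_{n+1}\leq q_n^p$ whenever $q_n\geq2$.

\begin{theo}\label{t4}
Let $d=1$, and consider the $C^\infty$ \emph{fhd}'s with $A=e(\beta+\varphi)$, where $\varphi$ is real with zero mean.
\begin{itemize}
\item[$i)$] If $\alpha$ is not super-Liouville, they are all linearizable, hence stable, provided that for some $c,\sigma>0$
\begin{equation}\label{dc}
\|n\alpha+k\beta\|\geq c\,(|n|+k)^{-\sigma}\qquad(n\in\Z,\ k\geq1).
\end{equation}
This condition holds for almost every $\beta$.
\item[$ii)$] If $\alpha$ is super-Liouville, then for every $\beta$ one of them is unstable.
\end{itemize}
\end{theo}

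Sufficiency is proved by a tree expansion, in the tradition of \cite{Eli,Gal}, with a version of the Siegel--Brjuno counting argument in which Fourier modes are replaced by spectra. For necessity we add one Fourier mode at a time to the coefficient $a$ of $P_a$, and show that each step shrinks the domains where many iterates are injective. The link between the two is a quadratic differential. The comparison of its mass with that of its push-forward comes from Thurston's contraction principle, in the form used by A.~Epstein \cite{Eps}. The closest earlier argument is that of Geyer \cite{Gey}, who uses such masses, positive averages of iterates and Dirichlet integrals in the non fibered case. The passage to generic maps uses polynomial dependence on parameters, as in P\'erez-Marco \cite{PM}.

\section{Proofs}

\subsection{A convergence criterion}

Assume $|A|\equiv1$. The operators $U_kg(\theta)=A(\theta)^kg(\tal)$ are invertible isometries of $C^0(\Td)$. With $h_0=1$, the linearization equation reads
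\begin{equation}\label{rec}
(U_k-1)h_k=\sum_{m=1}^ka_m\sum_{k_0+\dots+k_m=k-m}h_{k_0}\cdots h_{k_m}.
\end{equation}
For a function $\gamma$ on $\T$ put $|\gamma|_s=\sum_l\langle l\rangle^s|\hat\gamma(l)|$. If $\gamma$ is smooth, the operator $\gamma(U_k)=\sum_l\hat\gamma(l)U_k^l$ has norm at most $|\gamma|_0$. The \emph{spectrum} $\spe_k(g)\subset\T$ is the support of the vector valued distribution $\gamma\mapsto\gamma(U_k)g$. It is compact, and it is empty only for $g=0$. The functions with spectrum in a given closed set form a closed subspace. Moreover
\begin{equation}\label{sp}
\spe_k\big(\gamma(U_k)g\big)\subset\operatorname{supp}\gamma\cap\spe_k(g),\qquad
\spe_{k+k'}(gg')\subset\spe_k(g)+\spe_{k'}(g').
\end{equation}
For the second inclusion, note that $U^l_{k+k'}(gg')=U_k^lg\cdot U_{k'}^lg'$. Hence at each $\theta$ the distribution of $gg'$ is the convolution of those of $g$ and $g'$. If $A\equiv\lambda$, then $\spe_k(e(n\cdot\theta))=\{n\cdot\alpha+k\beta\}$.

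\begin{prop}\label{crit}
Let $0<\tau<r$, and let $\Lambda\geq1$ be non decreasing with $B=\sum_{\kappa\geq1}\Lambda(\kappa)/\kappa^2<\infty$. Suppose that $a_m=\sum_{j\geq0}a_{m,j}$ with $\|a_{m,j}\|_0\leq M^m2^{-rj}$, and that every finite non empty family of points $\xi_i\in\spe_{m_i}(a_{m_i,j_i})$ satisfies
\begin{equation}\label{hyp}
\Big\|\sum\xi_i\Big\|\geq2^{-\tau\max j_i-\Lambda(\sum m_i)}.
\end{equation}
Then \eqref{rec} has continuous solutions with $\|h_k\|_0\leq(Me^{CB})^k$, where $C=C(\tau,r)$.
\end{prop}

\begin{proof}
A dyadic partition of unity gives $(e(x)-1)^{-1}=\sum_{t\geq0}\gamma_t(x)$ on $\T\setminus\{0\}$, where $\gamma_t$ is smooth, is supported in $2^{-t-2}\leq\|x\|\leq2^{-t}$, and $|\gamma_t|_0\leq C2^t$.

A \emph{tree} consists of a root with labels $m\geq1$, $j\geq0$, $t\geq0$, together with $m+1$ ordered slots, each of which is empty or holds a tree. Trees are finite. The \emph{weight} of a set of vertices is the sum of their labels $m_v$. The \emph{value} of a tree of weight $k$ is
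\[
\gamma_t(U_k)\Big(a_{m,j}\prod(\text{values of the trees in the slots of the root})\Big).
\]
If the labels $j,t$ are forgotten, there are at most $C^k$ trees of weight $k$.

Take a tree of weight $k$ with non zero value. Starting from the root and using \eqref{sp}, we find points $\xi_v\in\spe_{m_v}(a_{m_v,j_v})$ such that $\|x_v\|\leq2^{-t_v}$ for all $v$, where $x_v$ is the sum of the $\xi$'s over $v$ and its descendants.

Fix $t\geq1$ and mark the vertices with $t_v\geq t$. The \emph{cluster} of a marked vertex $v$ is made of $v$ and of the descendants that can be reached from $v$ without meeting another marked vertex. Clusters are disjoint. A cluster of weight $\kappa$ has $\kappa+1$ outgoing slots, so the sum of its $\xi$'s is $x_v$ minus at most $\kappa+1$ terms $x_w$ with $w$ marked. If $J$ is its largest label $j$, then \eqref{hyp} gives
\[
t\leq\tau J+\Lambda'(\kappa),\qquad\Lambda'(\kappa)=\Lambda(\kappa)+\log_2(\kappa+2).
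\]
Choose $\eta\in(0,1)$ with $\tau'=\tau\frac{1+\eta}{1-\eta}<r$. Let $\kappa_t$ be the least $\kappa$ such that $\Lambda'(\kappa)\geq\eta t$. Each cluster either contains a vertex with $\tau j_v\geq(1-\eta)t$, or has weight at least $\kappa_t$. Therefore
\[
\#\{v\mid t_v\geq t\}\leq\#\{v\mid\tau j_v\geq(1-\eta)t\}+k/\kappa_t .
\]
Since $\sum_t\kappa_t^{-1}=\sum_t\sum_{\kappa\geq\kappa_t}\frac1{\kappa(\kappa+1)}\leq\eta^{-1}\sum_\kappa\Lambda'(\kappa)/\kappa^2$, summing over $t$ yields
\[
\sum_vt_v\leq\frac\tau{1-\eta}\sum_vj_v+CBk .
\]
The norm of the value is thus at most
\begin{equation}\label{val}
\prod_vC2^{t_v}M^{m_v}2^{-rj_v}\leq(Me^{CB})^k\prod_v2^{-\eta t_v-(r-\tau')j_v}.
\end{equation}
Let $h_k$ be the sum of the values of all the trees of weight $k$. By \eqref{val} this sum converges absolutely and has the announced bound. The function to which $\gamma_t(U_k)$ is applied at the root has spectrum away from $0$, by \eqref{sp} and \eqref{hyp}. So it is fixed by $(U_k-1)\sum_t\gamma_t(U_k)$, and \eqref{rec} follows.
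\end{proof}

\subsection{Proof of theorem \ref{t2} $i)$ and of the upper bound in theorem \ref{t3}}

Let $\tau_*<\tau<r_0$, with $r_0$ and $s\geq0$ finite and $r_0+s\leq r$. The Littlewood--Paley decomposition writes $a_m$ as a sum of trigonometric polynomials $a_{m,j}$ of degree at most $2^j$, with $\|a_{m,j}\|_0\leq C_{r'}2^{-r'j}\|a_m\|_{r'}$ for every finite $r'\leq r$. A sum as in \eqref{hyp}, with $\sum m_i=\kappa$ and $\max j_i=J$, equals $n\cdot\alpha+\kappa\beta$ for some $|n|\leq\kappa2^J$. Proposition \ref{crit} applies with the exponents $\tau<r_0$ and
\[
\Lambda(\kappa)=\log_2\big((2\kappa)^\tau\Omega_\tau(\kappa)\big),\qquad B\leq CB_\tau .
\]
Hence $F$ is linearizable. The linearization is unique because the pair is non resonant.

The value of a tree of weight $k$ and largest label $J$ has degree at most $k2^J$. By Bernstein's inequality its $C^s$ norm is at most $C_s(k2^J)^s$ times its $C^0$ norm. We cancel the factor $2^{Js}$ by using $r'=r_0+s$ at one vertex with $j_v=J$. This gives $\|h_k\|_s\leq C_{s,F}\,k^s(Me^{CB})^k$. When $r=\infty$, the numbers $\tau,r_0,M$ can be chosen independently of $s$. This proves theorem \ref{t2} $i)$.

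For $P_a$ with $\|a\|_r\leq1$ and $B_{\tau_1}<\infty$, the same argument gives $\|h_k\|_0\leq e^{CkB_{\tau_1}}$. Then $|h'_\theta-1|<1$ on the disc of radius $e^{-CB_{\tau_1}}/5$, so $h_\theta$ is univalent there.\hfill$\blacksquare$

\subsection{Proof of the lower bound in theorem \ref{t3}}

In this subsection the pair is non resonant, $0<r<\tau$, and the constants $C,c>0$ depend only on $d,r,\tau$. Let $\cA$ be the set of trigonometric polynomials
\[
a=1+\sum_\nu t_\nu e(\nu\cdot\theta),\qquad\sum_\nu|t_\nu|\langle\nu\rangle^r\leq\tfrac12 .
\]
They satisfy $\frac12\leq|a|\leq\frac32$ and $\|a\|_r\leq C$. Equation \eqref{rec} defines a formal linearization $h_\theta$ of $P_a$, and we denote its inverse by $g_\theta$. If $a$ has degree at most $D\geq1$, then $h_k$ has degree at most $kD$ and depends polynomially on $a$.

\begin{prop}\label{low}
Let $0<\rho\leq1/10$ and $\ell=\log(1/\rho)$. If $h_\theta$ converges and is univalent on $D_\rho$ for all $a\in\cA$ and all $\theta$, then $B_\tau\leq C\ell$.
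\end{prop}

Multiplying $a$ by a constant amounts to rescaling $z$, and $R_r\leq2$ by Koebe's theorem. So if $R_r>0$ we may take $\rho=R_r/C$, and the lower bound follows. From now on we assume the hypothesis of the proposition.

\paragraph{Radius of injectivity.} For $N\geq1$, let $\varrho_N(\theta)$ be the supremum of the $R$ for which there is a holomorphic $\psi:D_R\to\C$ with $\psi(0)=0$, $\psi'(0)=1$ and $f^N_\theta\circ\psi$ injective. This function is lower semicontinuous. Taking $\psi=h_\theta$ gives $\varrho_N\geq\rho$. Since $\psi$ is univalent and omits the critical point of $f_\theta$, we have $\varrho_N\leq4$. Put
\[
I_k(a,N)=\Big(\int_{\Td}\varrho_N(\theta)^{-k}d\theta\Big)^{1/k}\in\big[\tfrac14,\rho^{-1}\big].
\]
This number is non decreasing in $k$.

\begin{lema}\label{coef}
Let $a\in\cA$ have degree at most $D$. Suppose that $\|n\cdot\alpha+m\beta\|\geq\delta$ for $1\leq m\leq k$, $|n|\leq2kD$, and that $N\geq k(3kD)^d/\delta$. Write $h'_\theta(w)^{\pm1}=\sum u^\pm_m(\theta)w^m$. Then for $m\leq k$ the Fourier coefficients of $u_m^\pm$ are bounded by $Ck^4I_k(a,N)^m$.
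\end{lema}

\begin{proof}
The degree of $u_m=u_m^\pm$ is at most $mD$. From $f^l_\theta=h_{\theta+l\alpha}(\lambda^lg_\theta)$ we get
\[
\big(\lambda^{-l}(f^l_\theta)'\big)^{\pm1}=(g'_\theta)^{\pm1}\sum_{m,\nu}e\big(l(\nu\cdot\alpha+m\beta)\big)\,\hat u_m(\nu)e(\nu\cdot\theta)\,g_\theta^m .
\]
Fix $m_0\leq k$ and $|\nu_0|\leq kD$, and put $x_0=\nu_0\cdot\alpha+m_0\beta$. If $\|x\|\geq\delta$, then $0$ is a convex combination of the points $e(lx)$, $0\leq l\leq1/\delta$. By convolving such combinations we find a probability vector $(p_l)_{0\leq l\leq N}$ such that $\sum p_le(lx)=0$ for every $x=\nu\cdot\alpha+m\beta-x_0$ with $0\leq m<m_0$ and $|\nu|\leq kD$. Thus
\[
G_\theta(z):=\sum_lp_le(-lx_0)\big(\lambda^{-l}(f^l_\theta)'(z)\big)^{\pm1}=v(\theta)z^{m_0}+O(z^{m_0+1}),
\]
where $\hat v(\nu_0)=\hat u_{m_0}(\nu_0)$.

Let $\psi:D_R\to\C$ be as in the definition of $\varrho_N(\theta)$. Koebe's distortion theorem, applied to $\psi$ and to $f^l_\theta\circ\psi$, gives $|G_\theta\circ\psi|\leq(2k+1)^4$ on the circle of radius $Rk/(k+1)$. By Cauchy's inequality $|v(\theta)|\leq Ck^4\varrho_N(\theta)^{-m_0}$. It remains to integrate in $\theta$.
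\end{proof}

\paragraph{An almost invariant quadratic differential.} Fix $k\geq1$ and $a\in\cA$ of degree at most $D$. Define the monic polynomial $S_\theta(\zeta)=\sum_{m=1}^ks_m(\theta)\zeta^m$ and the function $E$ by
\[
\frac{g'_\theta(z)^2}{g_\theta(z)^{k+2}}=\frac{S_\theta(1/z)+O(1)}{z^2},\qquad
E(\theta)=\sum_{m=1}^ks_m(\theta)\big(-2a(\theta)\big)^{m-1}.
\]
Then $E$ is a trigonometric polynomial of degree at most $kD$. It governs the response to a perturbation. Indeed, replace $a$ by $a+tb$, where $b$ is a trigonometric polynomial, and let a dot denote $\partial_t$ at $t=0$. Put $X_\theta=\dot h_\theta/h'_\theta=\sum X_m(\theta)w^{m+1}$. Differentiating the linearization equation gives
\[
\lambda^{-1}X_{\tal}(\lambda w)-X_\theta(w)=\frac{b\,h_\theta^2}{(1+2ah_\theta)h'_\theta}.
\]
After the substitution $w=g_\theta(z)$, the coefficient of $w^{k+1}$ on the right becomes the residue at $0$ of $bz^2(1+2az)^{-1}(g'_\theta)^2g_\theta^{-k-2}$. Hence
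\begin{equation}\label{var}
\lambda^kX_k(\tal)-X_k(\theta)=b(\theta)E(\theta).
\end{equation}
The heart of the proof is that $E$ is large at \emph{every} order $k$.

\begin{prop}\label{key}
For all $k,N\geq1$ one has $\displaystyle I_k(a,N)^k\leq(CkN\ell)^C\int_{\Td}|E|\,d\theta$.
\end{prop}

We will use Pommerenke's Markov inequality \cite{Pom}: if a polynomial $P$ of degree $n$ satisfies $|P|\leq1$ on a continuum $K$, then $|P'|\leq en^2/(2\operatorname{cap}K)$ on $K$. Recall that $\operatorname{cap}K\geq\operatorname{diam}K/4$. Applying the inequality to the successive derivatives and summing the Taylor series, we get
\begin{equation}\label{markov}
|P'|\leq\frac{Cn^2}{\operatorname{diam}K}\quad\text{within distance }\ \frac{c\operatorname{diam}K}{n^2}\ \text{ of }K.
\end{equation}
Integrals over subsets of the plane are taken with respect to area. Put $\iota(x)=1-x$ and
\[
W(x)=|x(1-x)|\big(1+|x-\tfrac12|^2\big)^{1/4}.
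\]
Note that $W\circ\iota=W$ and that $1/W$ is integrable on $\C$.

\begin{lema}[Cancellation]\label{canc}
Let $q(x)=\sum_{m=1}^kc_mx^{-m-2}$ with $c_k\neq0$. Put $\tilde q=q\circ\iota$ and $M=\sup W\min(|q|,|\tilde q|)$. Then, with $\eta=(Ck)^{-C}$,
\[
\eta M\leq\int_{|x|>\eta,\ |1-x|>\eta}\big(|q|+|\tilde q|-|q+\tilde q|\big).
\]
\end{lema}

\begin{proof}
The function $W|q|$ tends to $\infty$ at $0$, and to $0$ at $1$ and at $\infty$. So $0<M<\infty$, and the supremum is attained at some $x_0\neq0,1$. Put $u=\log(W|q|/M)$ and $\tilde u=u\circ\iota$, so that $\min(u,\tilde u)\leq0$. The function $u$ is subharmonic off $0$, and $\Delta u=(1+|x-\frac12|^2)^{-2}$ wherever $u$ is finite.

By the maximum principle, the bounded open set $\{\tilde u>0\}$, which contains the pole $1$, is connected. Its closure $K$ avoids $0$, and $u\leq0$ on $K$. Since $\tilde u\geq0$ at $x_0$ and at $1-x_0$, and $\Delta\tilde u>0$ there, both points lie in $K$. In particular $u(x_0)=\tilde u(x_0)=0$.

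In the variable $\zeta=1/x$, the function $P=x(1-x)q/M$ is a polynomial of degree $k+1$ that vanishes at $\zeta=0$ and $\zeta=1$. We have $|P|\leq1$ on the continuum $1/K$. This continuum contains $1$, $\zeta_0=1/x_0$ and $\zeta_1=1/(1-x_0)$. As $(\zeta_0-1)(\zeta_1-1)=1$, its diameter is at least $1$. By \eqref{markov}, $|P'|\leq Ck^2$ within distance $ck^{-2}$ of these three points. Also
\[
|P(\zeta_0)|=|P(\zeta_1)|=\big(1+|x_0-\tfrac12|^2\big)^{-1/4}.
\]
Comparing with $P(0)=0$ gives $|x_0|\leq Ck^4$. Comparing with $P(1)=0$ gives $|x_0|,|1-x_0|\geq ck^{-2}$. It follows that $|q(x_0)|=|\tilde q(x_0)|\geq(Ck)^{-C}M$. It also follows that $q/q(x_0)$ and $\tilde q/\tilde q(x_0)$ stay within $1/10$ of $1$ on a disc $\mathcal D$ of center $x_0$ and radius $ck^{-8}$.

Let $L=\log(q/\tilde q)$ on $\mathcal D$, with $|\operatorname{Im}L(x_0)|\leq\pi$. Then $\operatorname{Re}L=u-\tilde u$, and $\min(u,\tilde u)\leq0$ implies $u\leq|\operatorname{Re}L|$. By the formula for $\Delta u$, the mean of $u$ on $\mathcal D$ is at least $(Ck)^{-C}$. So a bound of the same form holds for the mean of $(\operatorname{Re}L)^2$. It holds for the mean of $(\operatorname{Im}L)^2$ too, because the mean of $L^2$ is $L(x_0)^2\leq0$. Finally $|\operatorname{Im}L|\leq\pi+1$ on $\mathcal D$, so that
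\[
|q|+|\tilde q|-|q+\tilde q|\geq\frac{|q\tilde q|}{|q|+|\tilde q|}(1-\cos\operatorname{Im}L)\geq c|q(x_0)|(\operatorname{Im}L)^2 .
\]
Integration over $\mathcal D$ ends the proof.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}]
We use the fiber coordinate $x=-a(\theta)z$. Then $f_\theta$ is a non zero multiple of $x(1-x)$, and $f_\theta\circ\iota=f_\theta$. Write
\[
S_\theta(1/z)\,\frac{dz^2}{z^2}=q_\theta(x)\,dx^2,\qquad f^*q=(q\circ f)\,(f')^2,
\]
and let $\tilde q_\theta$ and $M_\theta$ be as in lemma \ref{canc}. We claim that
\begin{equation}\label{id}
\lambda^kf_\theta^*q_{\tal}=q_\theta+\tilde q_\theta+\frac{a(\theta)E(\theta)}{x^2(1-x)^2}.
\end{equation}
Indeed, $\lambda^kf_\theta^*q_{\tal}-q_\theta-\tilde q_\theta$ is rational, is invariant under $\iota$, and is $O(x^{-3})$ at infinity. Its only possible poles are $0$ and $1$. They have order at most two, because $g_{\tal}\circ f_\theta=\lambda g_\theta$. Its product with $x^2(1-x)^2$ is therefore an invariant polynomial of degree at most one, that is, a constant. At the critical point $x=\frac12$ we find that this constant is $-q_\theta(\frac12)/8=aE$. This proves \eqref{id}, and also shows that $|aE|\leq M_\theta$.

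\smallskip
\emph{Step 1. A small invariant tube.} The map $g_\theta$ is univalent on $|z|<\rho/4$, so Cauchy's inequalities give $|s_m|\leq(C/\rho)^k$. Hence the coefficients of $q_\theta$ are at most $(C/\rho)^k$, and so is $M_\theta\leq\sup_{\operatorname{Re}x\geq1/2}W|q_\theta|$. The leading coefficient of $q_\theta$ has modulus at least $2^{-k}$. We can therefore fix $\eps=(\rho/C)^k$, with $C$ large, so that $6\eps<\eta$ and
\begin{equation}\label{small}
W|q_\theta|\geq3\sup_{\theta'}M_{\theta'}\qquad\text{for }|x|\leq6\eps\text{ and all }\theta .
\end{equation}
Let $O_\theta$ be the set $h_\theta(D_\eps)$, read in the coordinate $x$. Then $D_{\eps/8}\subset O_\theta\subset D_{6\eps}$ and $f_\theta(O_\theta)=O_{\tal}$. The set $Y_\theta=\C\setminus(O_\theta\cup\iota O_\theta)$ is mapped with degree two onto $\C\setminus O_{\tal}$. The density $\omega=1/W+|x(1-x)|^{-2}$ satisfies $\int_{Y_\theta}\omega\leq Ck\ell$.

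\smallskip
\emph{Step 2. $E$ controls $M$.} Let $\mu(\theta)=\int_{\C\setminus O_\theta}|q_\theta|$, a bounded function of $\theta$. By the symmetry of $Y_\theta$ and by \eqref{id},
\[
2\mu(\theta)\geq\int_{Y_\theta}\big(|q_\theta|+|\tilde q_\theta|\big),\qquad
2\mu(\tal)\leq\int_{Y_\theta}|q_\theta+\tilde q_\theta|+Ck\ell\,|E(\theta)|.
\]
The two left hand sides have the same integral over $\Td$. Lemma \ref{canc} now gives
\begin{equation}\label{ME}
\int M_\theta\,d\theta\leq(Ck)^C\ell\int|E|\,d\theta .
\end{equation}

\smallskip
\emph{Step 3. A short curve on which $f^N_\theta$ is injective.} Fix $\theta$. We abbreviate the index $\theta+l\alpha$ to $l$, and $f^l_\theta$ to $f^l$. Put
\[
T=\sum_{l=0}^NM_l,\qquad u_l=\log(W|q_l|/T),\qquad V_l=\{u_l>0\}\ni0 .
\]
On $V_l$ we have $W|\tilde q_l|\leq T$. So $V_l$ is disjoint from $\iota V_l$, and $f_l$ is injective on $V_l$. Moreover \eqref{id} gives
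\begin{equation}\label{almost}
|q_l|\leq|f_l^*q_{l+1}|+T\omega\qquad\text{on }V_l .
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function
\[
\Pi=\prod_{l=0}^N\chi(u_l\circ f^l)
\]
is smooth on $\C$, with compact support. Each $f^l$, $l\leq N$, is injective on $\{\Pi>0\}$. By \eqref{small}, $O_l\subset V_l$ and $\Pi=1$ on $O_0$.

Let $Z=\{0<\Pi<1\}$. Since $V_l$ does not meet $\iota O_l$, we see by induction that $f^l(Z)\subset Y_l$ for $l\leq N$. For each $x\in Z$ there is $l\leq N$ such that $|q_l|\leq3T/W$ at $f^l(x)$. Iterating \eqref{almost} up to that time, we obtain $|q_0|\leq3T\sum_{l\leq N}(\omega\circ f^l)|(f^l)'|^2$ on $Z$. By injectivity,
\[
\int_Z|q_0|\leq CNk\ell\,T .
\]
The set $V_l$ is bounded, and $u_l+(k+1)\log|x|$ is smooth and subharmonic on it. Green's formula gives $\int_{u_l=t}|\nabla u_l|\,|dx|\leq2\pi(k+1)$ for every regular value $t>0$. By the coarea formula $\int|\nabla\chi(u_l)|^2\leq Ck$. Injectivity and the conformal invariance of the Dirichlet integral then give $\int|\nabla\Pi|^2\leq CN^2k$.

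By the coarea formula, the Cauchy--Schwarz inequality and Sard's theorem, $\Pi$ has a regular value $t\in(0,1)$ such that
\begin{equation}\label{len}
\Big(\int_{\Pi=t}|q_0|^{1/2}|dx|\Big)^2\leq CN^3k^2\ell\,T .
\end{equation}
This level set is a finite union of smooth Jordan curves, and one of them, say $\Gamma$, surrounds $0$. The polynomial $f^N$ is injective on $\Gamma$. By the argument principle it is injective inside $\Gamma$.

\smallskip
\emph{Step 4. The curve bounds a large domain.} We return to the coordinate $z$. Let $\psi$ map $D_R$ conformally onto the interior of $\Gamma$, with $\psi(0)=0$ and $\psi'(0)=1$. Then $R\leq\varrho_N(\theta)$. The function $w^kS_\theta(1/\psi(w))$ is holomorphic and equals $1$ at $0$, so
\[
H:=\max_{1/\Gamma}|S_\theta|\geq R^{-k}.
\]
In the variable $\zeta=1/z$ our differential is $S_\theta(\zeta)d\zeta^2/\zeta^2$. The curve $1/\Gamma$ surrounds $0$, so $|\zeta|\leq\operatorname{diam}(1/\Gamma)$ on it. By \eqref{markov} it contains an arc of length $ck^{-2}\operatorname{diam}(1/\Gamma)$ on which $|S_\theta|\geq H/2$. The left hand side of \eqref{len} is thus at least $ck^{-4}H$. We conclude that
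\[
\varrho_N(\theta)^{-k}\leq CN^3k^6\ell\sum_{l=0}^NM_{\theta+l\alpha}.
\]
We integrate in $\theta$ and use \eqref{ME}.
\end{proof}

\paragraph{The effect of one small divisor.} We now combine \eqref{var} with the two estimates above.

\begin{lema}\label{step}
Let $a\in\cA$ have degree at most $D$. Let $k,N\geq1$, $n\in\Z^d$ and $D'=\langle n\rangle kD$. Suppose that $a+te(\nu\cdot\theta)\in\cA$ for all $|t|\leq\eps$ and $|\nu|\leq D'$. Let $N'$ be as large as lemma \ref{coef} requires for $k$ and $D'$. Then one of these perturbations $a'$ satisfies
\[
I_k(a',N')^k\geq\frac{\eps\,(CkDN\ell)^{-C}}{\|n\cdot\alpha+k\beta\|}\ I_k(a,N)^k .
\]
\end{lema}

\begin{proof}
Choose $|\nu_0|\leq kD$ with $|\hat E(\nu_0)|\geq(3kD)^{-d}\int|E|$, and take $b=e((n-\nu_0)\cdot\theta)$. Note that $|n-\nu_0|\leq D'$. By \eqref{var} and proposition \ref{key},
\[
|\hat X_k(n)|\geq\frac{|\hat E(\nu_0)|}{2\pi\|n\cdot\alpha+k\beta\|}\geq\frac{(CkDN\ell)^{-C}}{\|n\cdot\alpha+k\beta\|}\ I_k(a,N)^k .
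\]
On the other hand $X_k=\sum_{m=1}^k\dot h_mu^-_{k-m}$. Let $J=\sup_{|t|\leq\eps}I_k(a+tb,N')$. As $u^+_m=(m+1)h_m$, lemma \ref{coef} and Cauchy's inequality in $t$ bound the Fourier coefficients of $\dot h_m$ by $C\eps^{-1}k^4J^m$. The function $u^-_{k-m}$ is taken at $t=0$. It has at most $(3kD)^d$ non zero Fourier coefficients, each bounded by $Ck^4J^{k-m}$. Hence $|\hat X_k(n)|\leq C\eps^{-1}k^9(3kD)^dJ^k$, and the lemma follows.
\end{proof}

The factor $(CkDN\ell)^{-C}$ does not involve $n$. This is why we will reach the exact exponent.

\begin{proof}[Proof of proposition \ref{low}]
First apply lemma \ref{step} with $a=1$, $D=N=1$ and $\eps=\frac12(2k\langle n\rangle)^{-r}$. Since $\frac14\leq I_k\leq\rho^{-1}$, we get $\inf_n\langle n\rangle^r\|n\cdot\alpha+k\beta\|>0$ for each $k$. So $L(k)=\log\Omega_\tau(k)$ is finite. Put $L(0)=0$, and call $k$ a \emph{jump} if $L(k)>L(k-1)$.

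Let $k_1<\dots<k_J$ be jumps with $k_{j+1}\geq2^sk_j$, where $s\geq1$ is an integer to be fixed. As $k_j$ is a jump, there is $n_j$ with
\[
-\log\|n_j\cdot\alpha+k_j\beta\|\geq L(k_j)+\tau\log\langle n_j\rangle-1 .
\]
Put $k_0=D_0=N_0=1$, and for $j\geq1$
\[
D_j=\langle n_j\rangle k_jD_{j-1},\quad\eps_j=2^{-j-1}(2D_j)^{-r},\quad N_j=\big\lceil k_j(3k_jD_j)^{d+\tau}\Omega_\tau(k_j)\big\rceil .
\]
Starting from $a^{(0)}=1$, we apply lemma \ref{step} repeatedly with these data. We obtain polynomials $a^{(j)}$ of degree at most $D_j$, which stay in $\cA$ by the choice of $\eps_j$. Put
\[
G_j=\log I_{k_j}(a^{(j)},N_j),\qquad y_j=L(k_j)+(\tau-r)\log\langle n_j\rangle .
\]
Both $\log D_{j-1}$ and $\log N_{j-1}$ are at most $C\sum_{1\leq i<j}(y_i+\log k_i)$. Since $I_k$ is non decreasing in $k$, the lemma gives
\[
k_j(G_j-G_{j-1})\geq y_j-C(j+\log k_j+\log\ell)-C\sum_{1\leq i<j}(y_i+\log k_i),
\]
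with $C$ independent of $s$. Divide by $k_j$ and add. We have $\sum_{j>i}k_j^{-1}\leq2^{1-s}k_i^{-1}$ for $i\geq1$, and $\sum_j(j+\log k_j)/k_j\leq C$. Fixing $s=s(d,r,\tau)$ large enough, we obtain
\[
\ell+\log4\geq G_J-G_0\geq\frac12\sum_j\frac{y_j}{k_j}-C-C\log\ell .
\]
Thus $\sum_jL(k_j)/k_j\leq C\ell$.

For each $i\geq0$ such that $(2^{i-1},2^i]$ contains a jump, let $\kappa_i$ be the largest one. Then $B_\tau\leq2\sum_iL(\kappa_i)/\kappa_i$. We split these indices $i$ into their classes modulo $s+1$. The previous estimate applies to each class, so $B_\tau\leq C\ell$.
\end{proof}

\subsection{Proof of theorem \ref{t2} $ii)$ and of theorem \ref{t1}}

Suppose that the set of $b\in C^r$ giving a stable map is not meager. By Cauchy's inequalities it is covered by the closed sets
\[
\big\{b\ \big|\ \text{for all $k$, the coefficient of $z^{k+1}$ in every iterate is bounded by }N^k\big\},
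\]
$N\geq1$. One of them contains a ball $\|b-b_0\|_s\leq\delta$. Here $s=r$ if $r$ is finite, and $s$ is some finite positive number otherwise. For the parameter $b_0+tb$, the coefficient of $z^{k+1}$ in the $n$-th iterate is a polynomial of degree at most $k$ in $t$. Its term in $t^k$ is the corresponding coefficient for $P_{tb}$. Cauchy's inequality in $t$ gives, for every trigonometric polynomial $b$,
\begin{equation}\label{unif}
\big|\text{coefficient of $z^{k+1}$ in }P_b^n\big|\leq\big(N\|b\|_s/\delta\big)^k\qquad\text{for all }n,k,\theta .
\end{equation}

We claim that the pair is non resonant. Otherwise let $k\geq1$ be minimal such that $n\cdot\alpha+k\beta\in\Z$ for some $n$. For $P_b$ we can solve \eqref{rec} up to the order $k-1$. This conjugates the fiber maps to $\lambda(w+\Phi(\theta)w^{k+1}+\cdots)$, where $\Phi$ is the right hand side of \eqref{rec} at the order $k$. By \eqref{unif} the sums $\sum_{l<l'}U_k^l\Phi$ are bounded, so $\hat\Phi(n)=0$.

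Take $b=\sum_{i=1}^kt_ie(\nu_i\cdot\theta)$ with $\sum\nu_i=n$. The coefficient of $t_1\cdots t_k$ in $\hat\Phi(n)$ is a universal rational function $\Psi$ of the numbers $x_i=e(\nu_i\cdot\alpha+\beta)$. Its denominators are $\prod_{i\in I}x_i-1$, where $I$ is a proper non empty subset of $\{1,\dots,k\}$. As the $\nu_i$ vary, $(x_i)$ is dense in the subtorus $\prod x_i=1$. So $\Psi$ vanishes at $x_1=\dots=x_k=e(1/k)$. But its value there is $k!$ times the constant $\Phi$ of the non fibered polynomial $e(1/k)(z+z^2)$. This constant is not zero: each cycle of attracting petals attracts a critical point \cite{CG}, so there are exactly $k$ petals. The claim is proved.

Now let $b$ be a trigonometric polynomial, and let $h_\theta$ and $g_\theta$ be the formal linearization of $P_b$ and its inverse. We have $\lambda^{-n}f^n_\theta=g_\theta+\sum_{k\geq1}(U_k^nh_k)(\theta)g_\theta^{k+1}$. By non resonance the Ces\`aro means of this sequence converge to $g_\theta$, coefficient by coefficient. So $g_\theta$ satisfies the bounds \eqref{unif}. Hence $h_\theta$ is univalent on a disc whose radius is uniform for $\|b\|_s$ bounded. Proposition \ref{low}, with $s$ in place of $r$, gives $\tau_*\leq s$. This proves theorem \ref{t2} $ii)$.

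The equivalences in theorem \ref{t1} are the case $r=\infty$ of theorem \ref{t2}. If $\alpha$ is Diophantine, every smooth $\varphi$ with zero mean is of the form $\psi(\tal)-\psi(\theta)$ with $\psi$ smooth. The change of coordinates $z\mapsto e(\psi(\theta))z$ then reduces $A=e(\beta+\varphi)$ to $\lambda$.

If $\alpha$ is not Diophantine, we use a linear example of Furstenberg type, as in \cite{Pon1}. Choose $n_j$ with $|n_j|$ increasing and $\|n_j\cdot\alpha\|\leq|n_j|^{-2j}$. Put $\phi=\sum|n_j|^{-j}\cos(2\pi n_j\cdot\theta)$. If $(\tal,\lambda e^{\phi(\theta)}z)$ were stable, the Birkhoff sums of $\phi$ would be bounded above. Having zero mean, they would be bounded in $L^1$. But their Fourier coefficients at $n_j$ reach the size $c|n_j|^j$.\hfill$\blacksquare$

\subsection{Proof of theorem \ref{t4}}

If $Q=q_n\geq2$ is a denominator of $\alpha$, we write $Q'=q_{n+1}$. Recall that $\|Q\alpha\|<1/Q'$, and that $\|l\alpha\|\geq1/(2Q)$ for $0<|l|<Q$. Fix a large integer $S$. Constants may now depend on $F$ and $S$, but not on $m$ or $Q$.

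\begin{lema}\label{loc}
For every $m\geq1$ and every $Q$ there is a smooth function $\gamma$ on $\T$, supported in
\[
\Sigma(m,Q)=\big\{m\beta+l\alpha+y\ \big|\ |l|\leq mQ^2,\ |y|\leq CmQ^{-S}\big\},
\]
such that $|\gamma|_0\leq CmQ^2$ and $\|a_m-\gamma(U_m)a_m\|_0\leq C^m(Q')^{-S}$.
\end{lema}

\begin{proof}
Put $s=6(S+1)^2$. Write $\varphi=\psi(\cdot+\alpha)-\psi+\varphi_1$, where $\psi$ is real of degree less than $Q$, and $\varphi_1$ collects the modes $|l|\geq Q$ of $\varphi$. Then $\|\psi\|_{s+1}\leq CQ$ and $|\varphi_1|_s\leq CQ^{-S}$. Multiplication by $e(m\psi)$ conjugates $U_m$ to $e(m\beta)V$, where $Vv=e(m\varphi_1)v(\cdot+\alpha)$. It sends $a_m$ to a function $g$ with $|g|_0\leq C^mQ$ and $|g|_s\leq C^mQ^{s+1}$.

Let $\delta=C_1mQ^{-S}$ with $C_1$ large. If $\delta\geq1/4$ we take $\gamma=1$. Otherwise $|e(m\varphi_1)-1|_s\leq\delta$.

Put $\Sigma=\{l\alpha\mid|l|\leq mQ^2\}$ and $N=mQ(Q')^{1/(S+1)}$. Every $l\alpha$ with $|l|\leq N$ lies within $\delta$ of $\Sigma$. This is clear if $Q'\leq Q^{S+1}$. In the other case we divide $l$ by $Q$ and use $(N/Q)\|Q\alpha\|\leq mQ^{-S}$.

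Let $\mathcal T$ multiply $e(l\theta)$ by $e(l\alpha)$ if $|l|\leq N$, and by $1$ otherwise. Put $\tilde V=e(m\varphi_1)\mathcal T$, so that $\|(V-\tilde V)v\|_0\leq2N^{-s}|v|_s$. If $\operatorname{dist}(x,\Sigma)\geq2\delta$, a Neumann series inverts $\tilde V-e(x)$. The inverse has norm at most $1/(3\delta)\leq Q^S$, both for $|\cdot|_0$ and for $|\cdot|_s$. With $u_x=(\tilde V-e(x))^{-2}g$ we obtain
\begin{equation}\label{res}
g=(V-e(x))^2u_x+v_x,\quad\|u_x\|_0\leq C^mQ^{2S+1},\quad\|v_x\|_0\leq\frac{C^mQ^{2S+1}}{(Q')^{6S+6}}.
\end{equation}

Fix a smooth $\chi$ supported in $(-1,1)$ with $\sum_i\chi(\cdot-i)=1$. For an integer $L\geq2$, the bumps $\chi_{L,x}=\chi(L(\cdot-x))$, $x\in\frac1L\Z/\Z$, form a partition of unity on $\T$. They satisfy $|\chi_{L,x}|_0\leq C$ and $|(e(\cdot)-e(x))^2\chi_{L,x}|_0\leq CL^{-2}$. Let $\gamma_0$ be the sum of the bumps with $L=\lceil1/\delta\rceil$ whose support meets the $3\delta$-neighborhood of $\Sigma$. Then $\gamma_0=1$ on that neighborhood, $\gamma_0$ is supported within $5\delta$ of $\Sigma$, and $|\gamma_0|_0\leq CmQ^2$.

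Now take $L=(Q')^{3S+3}$. We have $1-\gamma_0=(1-\gamma_0)\sum\chi_{L,x}$, where the sum is restricted to $\operatorname{dist}(x,\Sigma)\geq2\delta$. By \eqref{res},
\[
\|g-\gamma_0(V)g\|_0\leq CmQ^2\cdot L\cdot C^mQ^{2S+1}L^{-2}\leq C^m(Q')^{-S}.
\]
The function $\gamma=\gamma_0(\cdot-m\beta)$ has the required properties.
\end{proof}

\begin{proof}[Proof of $i)$]
We select denominators in the spirit of \cite{AFK}. Fix a denominator $Q_0\geq2$, and let $Q_{i+1}$ be the largest denominator not exceeding $(Q'_i)^2$. Then $Q'_{i+1}>(Q'_i)^2$. For fixed $m$, let $\Gamma_i$ be the operator $\gamma(U_m)$ given by lemma \ref{loc} for $Q_i$. These operators commute. A product of distinct $\Gamma_l$ with $l<i$ has norm at most
\[
(Cm)^i(Q'_i)^2\leq i!\,e^{Cm}(Q'_i)^2\leq C^m(Q'_i)^3 .
\]
By telescoping, the limit $g_{m,i}=\lim_{I\to\infty}\Gamma_i\cdots\Gamma_Ia_m$ exists, and
\[
\|g_{m,i}-a_m\|_0\leq C^m(Q'_i)^{3-S},\qquad\spe_m(g_{m,i})\subset\bigcap_{I\geq i}\Sigma(m,Q_I).
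\]
Put $j_0=0$ and $j_i=\lceil\log_2Q'_{i-1}\rceil$ for $i\geq1$. Set $a_{m,0}=g_{m,0}$, $a_{m,j_i}=g_{m,i}-g_{m,i-1}$, and $a_{m,j}=0$ for the other $j$. Then $a_m=\sum_ja_{m,j}$ and $\|a_{m,j}\|_0\leq C^m2^{-(S-3)j}$.

Let $\xi$ be a sum as in \eqref{hyp}, with total weight $\kappa$ and largest label $j_i$. It belongs to $\Sigma(\kappa,Q_I)$ for all $I\geq i$. By \eqref{dc}, there is a constant $C_2$ such that
\[
\|\xi\|\geq c(2\kappa Q_I^2)^{-\sigma}-C\kappa Q_I^{-S}\geq\tfrac c2(2\kappa Q_I^2)^{-\sigma}\qquad\text{if }Q_I^{S-2\sigma}\geq C_2\kappa^{\sigma+1}.
\]
Take the least such $I\geq i$. If $I=i$, then $Q_I\leq C4^{j_i}$. If $I>i$, then $Q_{I-1}^{S-2\sigma}<C_2\kappa^{\sigma+1}$. Since $\alpha$ is not super-Liouville, in this case
\[
\log Q_I\leq2\log Q'_{I-1}\leq2Q_{I-1}^p\leq C\sqrt\kappa,
\]
provided that $S\geq2\sigma+2p(\sigma+1)$. So \eqref{hyp} holds with $\tau=4\sigma$ and $\Lambda(\kappa)=C\sqrt\kappa$. If moreover $S-3>4\sigma$, proposition \ref{crit} applies.
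\end{proof}

\begin{proof}[Proof of $ii)$]
There is a sequence of denominators $Q$ along which $K=\lfloor\sqrt{\log Q'}\rfloor$ grows faster than any power of $Q$. The function $\varphi=\sum_Q4K^{-1}\cos(2\pi Q\theta)$, where the sum is over this sequence, is smooth.

Fix any $\beta$, and suppose that all the smooth maps \eqref{form} with $A=e(\beta+\varphi)$ are stable. We apply Baire's theorem as above, in the Fr\'echet space of the sequences $(a_m)$ that are bounded in each $C^s$. It gives an open set on which the coefficient of $z^{k+1}$ in every iterate is bounded by $N^k$. Adding $b$ to $a_k$ changes this coefficient of $f^n_\theta$ by a number of modulus $|\sum_{l<n}U_k^lb(\theta)|$. Hence, for some $s$ and $C$,
\begin{equation}\label{lin}
\Big\|\sum_{l<n}U_k^lb\Big\|_0\leq C^k\|b\|_s\qquad\text{for all }n,k\geq1\text{ and all smooth }b.
\end{equation}

Let $Q$ be a large term of the sequence, and put $\varphi_Q=\sum_{l<Q}\varphi(\cdot+l\alpha)$. This function has zero mean and $|\hat\varphi_Q(Q)|\geq Q/K$. So it takes all the values between $\pm Q/(2K)$, and there is $\theta_0$ with $K(Q\beta+\varphi_Q(\theta_0))\in\Z$.

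Let $b$ be equal to $1$ within $1/(8Q)$ of $\theta_0$ and to $0$ beyond $1/(4Q)$, with $\|b\|_s\leq CQ^s$. Let $L=\lfloor(Q')^{1/3}\rfloor$. For $l<LQ$, the number $U_K^lb(\theta_0)$ vanishes unless $Q$ divides $l$. In that case it equals $1+O(KQL^2/Q')=1+o(1)$, because $\varphi_Q$ is $CQ$-Lipschitz. So \eqref{lin} gives $L/2\leq C^KQ^s$. This is impossible for large $Q$, since $\log Q'\geq K^2$.
\end{proof}

\noindent\textbf{Question.} The critical case $r=\tau_*<\infty$ is not settled by theorem \ref{t2}. Is $B_r(\alpha,\beta)<\infty$ necessary for the stability of all the $C^r$ maps with $A\equiv\lambda$? Our conditions are also sufficient for the stability of analytic \emph{fhd}'s, but we make no claim of necessity in that class.

\end{document}
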